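\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}
\numberwithin{equation}{section}

\DeclareMathOperator{\ind}{ind}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Subsequences of index one]{On Subsequences of Index One over Cyclic Groups of Arbitrary Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{zero-sum sequences, index of sequences, cyclic groups, Lemke--Kleitman conjecture}
\subjclass[2020]{11B30, 11B50, 20K01}

\begin{abstract}
Let $\mathsf t(n)$ be the least $\ell$ such that every sequence of length $\ell$ over a cyclic group of order $n$ has a subsequence of index $1$. Lemke and Kleitman conjectured that $\mathsf t(n)=n$. This is now known to hold for large primes and to fail for most composite numbers. We prove that the conjectured exponent is nevertheless correct for all cyclic groups: $\mathsf t(n)=n^{1+o(1)}$, with no assumption on the factorization of $n$. The subsequence can be chosen no longer than the highest multiplicity of a term. We also show that $\mathsf t(n)\ge n(\log n)^{1/4-o(1)}$ for infinitely many $n$. The upper bound follows from an inverse theorem for sets which support no short sequence of index $1$.
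\end{abstract}

\maketitle

\section{Introduction and Main Results}

Let $G$ be a cyclic group of order $n\ge2$, written additively. Once a generator $g$ is chosen, a sequence over $G$ takes the form $S=(n_1g)\cdot\ldots\cdot(n_lg)$ with $n_1,\ldots,n_l\in[1,n]$. One puts
\[
\|S\|_g=\frac{n_1+\ldots+n_l}{n}\qquad\text{and}\qquad \ind(S)=\min\{\|S\|_g\mid G=\langle g\rangle\},
\]
and calls $\ind(S)$ the {\it index} of $S$. A sequence of index $1$ is a minimal zero-sum sequence which comes from a partition of the integer $n$. Savchev and Chen \cite{SC} and Yuan \cite{Yu} showed that every minimal zero-sum sequence of length at least $\lfloor n/2\rfloor+2$ is of this kind. The same holds for length four when $\gcd(n,6)=1$, by recent work of Li, Yuan, Yuan and Zhang \cite{LYYZ}.

Following Gao, Li, Peng, Plyley and Wang \cite{GLPPW}, let $\mathsf t(n)$ be the least $\ell$ such that every sequence over $G$ of length at least $\ell$ has a subsequence of index $1$. The sequence $g^{n-1}$ shows that $\mathsf t(n)\ge n$. The central case of a conjecture made by Lemke and Kleitman in 1989 \cite[page 344]{LK} reads as follows.

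\begin{conj}\label{LK}
We have $\mathsf t(n)=n$ for every $n\ge 2$.
\end{conj}

The first counterexamples, for $n\equiv2\pmod 4$, were found in \cite{GLPPW}. That paper posed the problem of determining $\mathsf t(n)$ for all $n$. It also conjectured that, for prime $n$, a sequence $S$ of length $n$ has a subsequence of index $1$ whose length is at most the highest multiplicity $\mathsf h(S)$ of a term. Further counterexamples to Conjecture \ref{LK} were given by Zeng, Li and Yuan \cite{ZLY}. Very recently Liu \cite{Liu} proved that $\mathsf t(p)=p$ for all large primes $p$, and he determined all large $n$ with $\mathsf t(n)=n$. These integers have no prime factor much smaller than $n^{1/4}$. Liu also reports two results from 2026, namely that $\mathsf t(p)=O(p\log p)$ for primes and that $\mathsf t(n)/n$ is unbounded. (They are from reference [10] of \cite{Liu}, which we know only through his account.)

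Thus Conjecture \ref{LK} fails for almost all $n$, and the question is by how much. We know of no earlier near-linear upper bound which is valid for all $n$. Our first theorem shows that the loss can be a power of $\log n$. The second one, which is the main result of this paper, shows that it is never a power of $n$.

\begin{theorem}\label{lower}
For every $\eps>0$ there are infinitely many $n$ with $\mathsf t(n)>n(\log n)^{1/4-\eps}$.
\end{theorem}

\begin{theorem}\label{upper}
Let $\eps>0$, and let $G$ be a cyclic group whose order $n$ is sufficiently large in terms of $\eps$. Then every sequence $S$ over $G$ of length $|S|\ge n^{1+\eps}$ has a subsequence $T$ with $\ind(T)=1$ and $|T|\le\mathsf h(S)$. In particular,
\[
\mathsf t(n)=n^{1+o(1)}\qquad\text{as }n\to\infty .
\]
\end{theorem}

We derive Theorem \ref{upper} from an inverse theorem, which has no hypothesis on the size of the set involved. Here $\|x\|$ is the distance of $x\in\R/\Z$ from $0$.

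\begin{theorem}\label{inverse}
Let $\eps>0$, and let $G$ be a cyclic group whose order $n$ is sufficiently large in terms of $\eps$. Let $A$ be a nonempty set of elements of order $n$, and let $m\in\mathbb N$. Then at least one of the following holds.
\begin{enumerate}
\item There is a sequence $T$ over $A$ with $\ind(T)=1$ and $|T|\le m$.
\item There is a nonzero homomorphism $\psi\colon G\to\R/\Z$ such that $\|\psi(a)\|\le n^{\eps}/m$ for at least $n^{-\eps}|A|$ elements $a\in A$.
\end{enumerate}
\end{theorem}

The second alternative is needed: if $\psi$ maps $A$ into the open arc from $0$ to $1/m$, then there is no nonempty zero-sum sequence over $A$ of length at most $m$.

For composite $n$, the multipliers supplied by Diophantine approximation need not be units. We therefore choose the multiplier at random, subject to boundedly many constraints. If the resulting character $\chi$ yields no sequence of index $1$, then some other character is small on $A$ wherever $\chi$ is small and positive. The heart of the proof is that, for a typical $\chi$, only the small multiples of $\chi$ behave in this way (Proposition \ref{rigid}). This is an arithmetic analogue of the classical fact that a general hyperplane section of an irreducible nondegenerate variety spans the hyperplane.

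Section \ref{s2} fixes the notation and contains the construction for Theorem \ref{lower}. In Section \ref{s3} we deduce Theorem \ref{upper} from Theorem \ref{inverse}, whose proof occupies Sections \ref{s4} and \ref{s5}. Section \ref{s6} lists what remains open.

\section{Notations and Proof of Theorem \ref{lower}}\label{s2}

Sequences are finite and unordered, repetition is allowed, and they are written multiplicatively as in \cite{GLPPW}. We put $[a,b]=\{x\in\Z\mid a\le x\le b\}$ and $\T=\R/\Z$. For $x\in\T$, let $\{x\}$ and $\langle x\rangle$ be the representatives with $0\le\{x\}<1$ and $-\frac12<\langle x\rangle\le\frac12$. A {\it character} of $G$ is a homomorphism $\chi\colon G\to\T$, and it is {\it faithful} if it is injective. A sequence $g_1\cdot\ldots\cdot g_l$ of nonzero elements has index $1$ if and only if
\[
\{\chi(g_1)\}+\ldots+\{\chi(g_l)\}=1\quad\text{for some faithful character }\chi .
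\]
Every faithful character of a subgroup extends to a faithful character of $G$, so this property may be tested in any subgroup containing the terms.

The {\it density} of a subset $B'$ of a finite set $B$ is $|B'|/|B|$, and $\E_c$ denotes the average over $c\in B$. The symbols $\ll$, $\asymp$, $O$, $o$ have their usual meaning as $n\to\infty$. We use the following standard facts.

\begin{itemize}
\item[(F1)] An integer $N\ge1$ has $N^{o(1)}$ divisors. If one residue class is given modulo each of some prime divisors of $n$, then some integer in $[0,n^{o(1)}]$ avoids all these classes (by inclusion--exclusion).
\item[(F2)] (Mahler's transference theorem, see \cite[Chapter VIII]{Ca}.) If the dual of a lattice in $\R^D$ has no nonzero vector of length at most $W$, then the lattice has a basis of vectors of length $O_D(1/W)$.
\item[(F3)] (Erd\H os--Tur\'an inequality, see \cite[Chapter 1]{Mo}.) If $\nu$ is a measure on $\T$ of mass at most $1$, $I$ is an arc and $N\ge1$, then $\big|\nu(I)-|I|\nu(\T)\big|\ll N^{-1}+\sum_{1\le q\le N}|\widehat\nu(q)|/q$.
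\end{itemize}

As in \cite{GLPPW,ZLY}, our example is built on a coset of a small subgroup. The use of a positive definite form in many variables is in the spirit of Behrend \cite{Be}.

\begin{proof}[Proof of Theorem \ref{lower}]
Fix $D\ge3$, and let $y$ be large. Choose distinct primes $q_1,\ldots,q_D\in[y,2y]$ and put $P=q_1\cdots q_D$. Let $P'$ be the product of all other primes up to $P^2$. By the Chinese Remainder Theorem there is an $r\in[1,P^3]$ such that $n=P^3P'r$ satisfies
\[
n/q_i^3\equiv-2\pmod{q_i^3}\qquad\text{for all } i\in[1,D].
\]
Chebyshev's estimate gives $\log n\ll P^2\ll_D y^{2D}$. For $x\in\Z^D$ we set
\[
\rho(x)=\sum_{i=1}^D\Big(\frac{x_i^2}{q_i}+\frac{x_i}{q_i^2}\Big)\qquad\text{and}\qquad a_x=1-n\rho(x)\in\Z .
\]
Then $a_x\equiv1\pmod{n/P^2}$ and $a_x\equiv1+2q_ix_i+2q_i^2x_i^2\pmod{q_i^3}$. It follows that
\[
a_xa_{x'}\equiv a_{x+x'}\pmod n ,
\]
and in particular every $a_x$ is a unit modulo $n$. Put $X=\lfloor\sqrt{y/(5D)}\rfloor$. For nonzero $x\in[-X,X]^D$ we have $1/(4y)\le\rho(x)\le2/5$. So the least positive residue of $a_x$ is greater than $n/2$ and at most $n+1-n/(4y)$.

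Let $m=\lfloor n/(5y)\rfloor$, and let $S$ be the sequence over $\Z/n\Z$ consisting of $m$ copies of each of the distinct residues $a_x$ with $x\in[0,X]^D$. Assume that $S$ has a subsequence $T$ of index $1$. Let $u$ be a unit such that the least positive residues of the terms of $uT$ have sum $n$. Reduction modulo $n/P^2$ shows that $n/P^2$ divides $|T|$, so one of these residues is at most $P^2$. It is coprime to $n$, and hence it equals $1$. Thus $u\equiv a_{-x}$ for some $x\in[0,X]^D$.

Now $uT$ has at most $m$ terms equal to $1$. Its other terms have the form $a_{x'-x}$ with $x'\ne x$, and there is at most one of them, because their residues exceed $n/2$. Therefore $n\le m+n+1-n/(4y)<n$, a contradiction. We conclude that
\[
\mathsf t(n)>m(X+1)^D\gg_D n\,y^{D/2-1}\gg_D n(\log n)^{\frac14-\frac1{2D}} .
\]
It remains to take $D>1/\eps$ and to let $y\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{upper}}\label{s3}

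\begin{proof}[Proof of Theorem \ref{upper}, assuming Theorem \ref{inverse}]
Suppose that $S$ has no subsequence of index $1$ and length at most $\mathsf h(S)$. Then $0$ is not a term of $S$. For a divisor $d\ge2$ of $n$ and $m\in\mathbb N$, let $A_{d,m}$ be the set of elements of order $d$ which occur at least $m$ times in $S$.

Suppose that $A_{d,m}\ne\emptyset$. Then $m\le\mathsf h(S)$, and every sequence over $A_{d,m}$ of length at most $m$ is a subsequence of $S$. So none of them has index $1$, and in particular $m<d$. If $d$ is large, then Theorem \ref{inverse}, applied with $\eps/3$ to the subgroup of order $d$, gives a nonzero character $\psi$ of this subgroup with $\|\psi(a)\|\le d^{\eps/3}/m$ for at least $d^{-\eps/3}|A_{d,m}|$ of its generators $a$. For any $\eta>0$, at most $2\eta d$ elements $a$ of the subgroup satisfy $0<\|\psi(a)\|\le\eta$. Hence
\[
|A_{d,m}|\ll_\eps d^{1+2\eps/3}/m ,
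\]
and this bound is trivial for bounded $d$. By (F1),
\[
|S|=\sum_{d\mid n}\ \sum_{m<d}|A_{d,m}|\le n^{1+2\eps/3+o(1)}<n^{1+\eps}. \qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{inverse}}\label{s4}

We begin with the obstruction attached to a single faithful character. Working modulo one of the summands is a familiar device for the Frobenius problem (compare \cite[Lemma 2.1]{Liu}), and the use of a maximal dissociated set is also standard (see \cite{TV}).

\begin{lemma}\label{obstruction}
Let $n$ be large, and suppose that no sequence over $A\subset G\setminus\{0\}$ of length at most $m$ has index $1$. Let $\chi$ be a faithful character and $a\in A$ with $\{\chi(a)\}\ge2/m$. Then there is a character $\psi$ such that
\[
\|\psi(c)\|\ll(\log n)^4\big(\{\chi(c)\}+1/m\big)\qquad\text{for all }c\in A,
\]
and $\psi\ne q\chi$ for all integers $q$ with $|q|<1/(2\{\chi(a)\})$.
\end{lemma}

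\begin{proof}
Put $w_c=n\{\chi(c)\}$, $h=20(\log n)^4$ and $X_c=\lfloor h^{-1}\min\{m/2,\,n/w_c\}\rfloor$. Let $P\subset\Z/w_a\Z$ be the set of residues $xw_c$ with $c\in A$ and $x\in[0,X_c]$.

Assume first that for every $j\in[1,w_a-1]$ there is a $c\in A$ with $X_c\|jw_c/w_a\|\ge1/4$. Then for every such $j$ there is a $p\in P$ with $\|jp/w_a\|\ge1/4$. Let $P_0\subset P$ be a maximal subset with distinct subset sums, so that $|P_0|\le r:=\log_2n$. Every element of $P$ is a combination of elements of $P_0$ with coefficients $0,\pm1$. So for every $j$ some $p\in P_0$ has $\|jp/w_a\|\ge1/(4r)$.

Take $h_0=\lceil4r^2\log n\rceil$ copies of each element of $P_0$, and consider the sum of a uniformly random subsequence. Its nontrivial Fourier coefficients have modulus at most $\cos(\pi/(4r))^{h_0}<1/n$, so it takes every value. Thus $n$ is congruent modulo $w_a$ to a sum of at most $rh_0\le h$ elements of $P$. This gives a sequence over $A$ of length at most $m/2$ whose weights $w_c$ have a sum which is at most $n$ and congruent to $n$ modulo $w_a$. Adding at most $n/w_a\le m/2$ copies of $a$ makes the sum equal to $n$, a contradiction.

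Hence there is a $j\in[1,w_a-1]$ with $\|jw_c/w_a\|\le1/(X_c+1)$ for all $c\in A$. Let $u$ be an integer nearest to $jn/w_a$ and put $\psi=u\chi$. Then $\|\psi(c)\|\le1/(X_c+1)+w_c/n$ and $\|u/n\|\ge1/(2w_a)$, which gives both assertions.
\end{proof}

Let $B$ be a finite set, $\Gamma$ a group of functions $B\to\T$ and $\eta>0$. Put $J=(\log n)^5$. For $\omega,\psi\in\Gamma$ we say that $\omega$ {\it dominates} $\psi$ if
\[
\|\psi(c)\|\le J\{\omega(c)\}\qquad\text{for all }c\in B\text{ with }\{\omega(c)\}\ge\eta .
\]
Clearly $\omega$ dominates $q\omega$ for $q\in[-J,J]$. We call $\omega$ {\it obstructed} if it dominates some other element of $\Gamma$. The next result is proved in Section \ref{s5}.

\begin{proposition}\label{rigid}
Let $0<\beta\le\alpha\le1/100$ and $D\in\mathbb N$. There is a $\zeta=\zeta(\alpha,\beta,D)>0$ such that the following holds for all large $n$. Let $n^{-\alpha}\le\eta\le n^{-\beta}$, let $B$ be a finite nonempty set, and let $\Gamma$ be a group of at most $n$ functions $B\to\T$ which is generated by at most $D$ elements. Suppose that
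\begin{enumerate}
\item[(P1)] for each $q\in[1,\eta^{-2}]$, at most $n^{-30\alpha}|B|^2$ pairs $(c,c')\in B^2$ satisfy $q\chi(c)=q\chi(c')$ for all $\chi\in\Gamma$;
\item[(P2)] for each $B'\subset B$ of density at least $n^{-\beta}$, at most $n^\alpha$ elements $\chi\in\Gamma$ satisfy $\|\chi(c)\|\le n^{-\zeta}$ for all $c\in B'$;
\item[(P3)] each nonzero $\chi\in\Gamma$ satisfies $\|\chi(c)\|>n^{\beta/2}\eta$ on a subset of $B$ of density at least $(\log n)^{-2}$.
\end{enumerate}
Then at most $n^{-\zeta}|\Gamma|$ elements of $\Gamma$ are obstructed.
\end{proposition}

\medskip
\centerline{\it For the rest of this section, $A$ and $m$ violate Theorem \ref{inverse}, with $\eps\le1$ and $n$ large.}
\medskip

Implied constants may depend on $\eps$. Since the first alternative fails, we have $m<n$. Since the second one fails, we have $m>n^\eps$ and $|A|>n^\eps$; for the latter, consider a character with $\psi(a)=1/n$ for some $a\in A$. Our aim is to construct a group $\Gamma$ which contradicts Proposition \ref{rigid}.

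Put $\alpha=\eps/100$, $\gamma_0=\alpha^2/10$, and recursively
\[
\zeta_j=\zeta\big(\alpha,\gamma_j^3,\lceil4/\gamma_j\rceil\big),\qquad\gamma_{j+1}=\min\{\zeta_j/2,\ \gamma_j/5\}.
\]
For $B\subset A$, let $\mathcal B(B,r)$ be the set of characters $\chi$ with $\|\chi(c)\|\le r$ for all $c\in B$. Let $N_j$ be the maximum of $|\mathcal B(B,n^{-\gamma_j})|$ over all $B\subset A$ of density at least $n^{-j\alpha^2}$. Since $1\le N_j\le n$, there is a $j<\lceil1/\alpha\rceil$ with $N_{j+1}\le n^\alpha N_j$. We fix this $j$ and a set $A_1$ at which $N_j$ is attained, and we write
\[
\gamma=\gamma_j,\quad\gamma'=\gamma_{j+1},\quad\beta=\gamma^3,\quad\zeta=\zeta_j,\quad\mathcal B_0=\mathcal B(A_1,n^{-\gamma}).
\]
Every $B\subset A_1$ of density at least $n^{-3\gamma}$ then satisfies
\begin{equation}\label{bohr}
|B|\ge n^{-2\alpha}|A|\ge n^{98\alpha}\qquad\text{and}\qquad|\mathcal B(B,n^{-\gamma'})|\le n^\alpha|\mathcal B_0| .
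\end{equation}

A {\it lift} of a character $\chi$ on a nonempty set $B\subset A$ is a function $\phi\colon B\to\R$ which is congruent to $\chi$ modulo $1$. We write $\|\phi\|_B=\max_{c\in B}|\phi(c)|$. The next lemma collects all very small characters in one vector space. It is a regularization of the kind used in proofs of Freiman's theorem (see \cite{Bi}).

\begin{lemma}\label{model}
There are a subset $B\subset A_1$ of density at least $n^{-2\gamma}$, a number $\eta$ with $n^{-\gamma}\le\eta\le n^{-\gamma/2}$, and a real vector space $V$ of functions on $B$, of dimension $D\in[1,4/\gamma]$, with the following properties.
\begin{enumerate}
\item The lifts of characters which lie in $V$ form a lattice $\Lambda$, and $V$ is spanned by elements of $\Lambda$ of norm at most $\eta$.
\item Each nonzero $\phi\in V$ vanishes on a set of density at most $2n^{-\beta}$, and satisfies $|\phi(c)|\gg\|\phi\|_B$ on a set of density at least $(\log n)^{-2}$.
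\item If a character $\chi$ satisfies $\|\chi(c)\|\le n^\beta\eta$ on a subset of $B$ of density at least $1-(\log n)^{-2}$, then $\chi$ has a lift in $\Lambda$ of norm $O(n^\beta\eta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $\eta=n^{-\gamma}$. By averaging, some nonzero character has a lift of norm at most $\eta$ on a subset $B\subset A_1$ of density at least $\eta$. Let $V$ be spanned by this lift, which has no zeros. We apply the following moves as long as possible, where $B'\subset B$ has density at least $n^{-\beta}$.
\begin{itemize}
\item[(a)] If a lift $\phi$ on $B'$ has norm at most $n^\beta\eta$ and does not lie in $V|_{B'}$, replace $(B,\eta,V)$ by $(B',n^\beta\eta,V|_{B'}+\R\phi)$.
\item[(b)] If a nonzero element of $V$ vanishes on $B'$, replace $(B,\eta,V)$ by $(B',\eta,V|_{B'})$.
\end{itemize}
We count the initial choice as a move of type (a). Assume that $r=\lceil4/\gamma\rceil$ moves of type (a) occur, with characters $\psi_1,\ldots,\psi_r$. Their lifts have norm at most $n^{-\gamma/2}$. By the pigeonhole principle there is a nontrivial relation $\sum q_i\psi_i=0$ with $|q_i|\le n^{\gamma/4}$. Let $q_k$ be its last nonzero coefficient. On the set produced by the $k$-th move of type (a), the corresponding combination of lifts is integer valued and $o(1)$, hence zero. This contradicts the rule for that move. So there are fewer than $4/\gamma$ moves of type (a), and the same bound holds for type (b), which lowers the dimension. The process ends with a triple $(B_0,\eta,V)$, where $\eta\le n^{-\gamma/2}$, $V\neq0$, and $B_0$ has density at least $n^{-\gamma-8\gamma^2}$ in $A_1$.

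Let $B\subset B_0$ have density at least $1/2$. Then $\|\cdot\|_B$ is a norm on $V$, and the elements of $V$ whose restrictions to $B$ are lifts form a lattice $\Lambda(B)$. Let $v(B)$ be the volume of the unit ball divided by the covolume of $\Lambda(B)$. The unit ball contains $D$ independent lattice vectors, and nonzero lattice vectors have norm at least $1/n$. So $1\ll v(B)\le(2n)^D$, by Minkowski's theorem. Starting from $B_0$, we repeatedly delete a subset of density at most $(\log n)^{-2}$ whenever this at least doubles $v$. This happens $O(\log n)$ times, so we end with a set $B$ of size $(1-o(1))|B_0|$.

Now let $B'\subset B$ have density at least $1-(\log n)^{-2}$. Then $v(B')<2v(B)$. Hence $\Lambda(B')=\Lambda(B)$, and the unit balls $K\subset K'$ of $\|\cdot\|_B$ and $\|\cdot\|_{B'}$ have volume ratio less than $2$. If $\phi\in K'$, then $K'$ contains $\gg\|\phi\|_B$ disjoint translates of $K/2$, centered on the segment from $0$ to $\phi/2$. Therefore $\|\phi\|_B\ll\|\phi\|_{B'}$ for all $\phi\in V$. Together with the fact that no move applies to $B_0$, this gives all three properties for $V|_B$.
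\end{proof}

We fix $B,\eta,V,D,\Lambda$ as in Lemma \ref{model}, and we put $W=n^{\beta/(6D)}$.

\begin{lemma}\label{frame}
There are $f_1,\ldots,f_D\in B$, a basis $\phi_1,\ldots,\phi_D$ of $\Lambda$, and numbers $\lambda_i$ with $n^\eps/m\ll\lambda_i\ll\eta$, such that the following holds with $N(\phi)=\max_i|\phi(f_i)|/\lambda_i$.
\begin{enumerate}
\item For $\phi=\sum t_i\phi_i\in V$ we have $N(\phi)\asymp\max_i|t_i|$ and $\|\phi\|_B\ll\max_i|\phi(f_i)|$.
\item If $x\in\Z^D\setminus\{0\}$ and $\sum x_if_i=0$ in $G$, then $\big|\sum_ix_i\phi_l(f_i)\big|>W$ for some $l\in[1,D]$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. We use a variant of Korkine--Zolotarev reduction. Suppose that $f_l$ and $\phi_l$ have been chosen for $l<i$. Let $\pi_i$ be the projection of $V$, along the span of these $\phi_l$, onto the space of functions in $V$ vanishing at $f_1,\ldots,f_{i-1}$. Choose $\phi_i\in\Lambda$ such that $\phi_i^*=\pi_i\phi_i$ is a shortest nonzero vector of the lattice $\pi_i\Lambda$ and
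\begin{equation}\label{size}
\phi_i^*=\phi_i-\sum_{l<i}s_{il}\phi_l\qquad\text{with }|s_{il}|\le1/2 .
\end{equation}
Put $\lambda_i=\|\phi_i^*\|_B$ and choose $f_i$ with $|\phi_i^*(f_i)|\gg\lambda_i$. By Lemma \ref{model}.2, the available $f_i$ have density at least $(\log n)^{-2}$.

The $\phi_i$ form a basis of $\Lambda$. The formula $\pi_{i+1}\phi=\pi_i\phi-\big((\pi_i\phi)(f_i)/\phi_i^*(f_i)\big)\phi_i^*$ shows that the projections exist and have bounded norm. So $\lambda_i\ll\eta$ by Lemma \ref{model}.1. Since $\pi_{i-1}\phi_i=\phi_i^*+s_{i,i-1}\phi_{i-1}^*$ has norm at least $\lambda_{i-1}$, we get $\lambda_i\ge\lambda_{i-1}/2$. Moreover $\phi_1$ lifts a nonzero character, so $\lambda_1>n^\eps/m$, because the second alternative of Theorem \ref{inverse} fails. Both matrices $(\phi_l^*(f_i)/\lambda_i)$ and $(\phi_l^*(f_i)/\lambda_l)$ are triangular, with bounded entries and with diagonal entries of modulus $\gg1$. In view of \eqref{size}, this proves the first assertion.

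\smallskip
2. We show that it suffices to avoid a set of density $n^{-\beta/6+o(1)}$ when choosing each $f_i$. Call $\phi\in V$ {\it heavy} if $\phi=1$ on a set of density at least $n^{-\beta/3}$. Distinct elements of $V$ agree on a set of density at most $2n^{-\beta}$, so by inclusion--exclusion there are at most $2n^{\beta/3}$ heavy functions. We choose $f_1$ outside their zero sets, whose union has density at most $4n^{-2\beta/3}$. For $i\ge2$ we have $\phi_i^*(f_1)=0$. Hence no multiple of $\phi_i^*$ is heavy, and $\phi_i^*$ takes each value on a set of density at most $n^{-\beta/3}$.

Suppose that $x$ violates the second assertion, and let $x_i$ be its last nonzero coordinate. The numbers $j_l=\sum_kx_k\phi_l(f_k)$ are integers in $[-W,W]$. If $i=1$, then $n\mid x_1$, and so $|j_1|\gg n\lambda_1>n^\eps$, which is impossible. Let $i\ge2$. By \eqref{size},
\[
0\ne x_i\phi_i^*(f_i)=j_i-\sum_{l<i}s_{il}j_l .
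\]
The numbers $s_{il}$ are fixed before $f_i$ is chosen. The functions $n\phi_l$ are integer valued and $O(n\eta)$, so by Cramer's rule the $s_{il}$ are rational with a common denominator $\Delta\le n^D$. Thus the integer $n\Delta\phi_i^*(f_i)$ divides one of at most $(3W)^D$ nonzero integers, which have modulus at most $n^{D+2}$ and do not depend on $f_i$. By (F1), this confines $f_i$ to a set of density at most $W^Dn^{-\beta/3+o(1)}=n^{-\beta/6+o(1)}$, which we avoid.
\end{proof}

Evaluation at $f_1,\ldots,f_D$ identifies $V$ with $\R^D$. Let $\Lambda'\supset\Lambda$ be the lattice of all $\phi\in V$ for which there is a character $\chi_\phi$ with $\phi(f_i)\equiv\chi_\phi(f_i)\pmod 1$ for all $i$. Since $f_1$ generates $G$, the map $\phi\mapsto\chi_\phi$ is a well defined homomorphism onto the character group, with kernel $\Z^D$. We define a group of functions $B\to\T$ by
\[
\Gamma=\{\chi_\phi-\phi\mid\phi\in\Lambda'\}\cong\Lambda'/\Lambda .
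\]
It is generated by $D$ elements and has order $n\prod_i|\phi_i^*(f_i)|\le n$. By Lemma \ref{model}.1, each of its elements can be represented with $\|\phi\|_B\le D\eta$.

\begin{lemma}\label{verify}
The group $\Gamma$ satisfies {\rm(P1)}, {\rm(P2)} and {\rm(P3)}.
\end{lemma}

\begin{proof}
(P3). Let $\omega=\chi_\phi-\phi$ with $\|\phi\|_B\le D\eta$, and suppose that $\|\omega(c)\|\le n^{\beta/2}\eta$ on a set of density at least $1-(\log n)^{-2}$. By Lemma \ref{model}.3, $\chi_\phi$ has a lift $\phi'\in\Lambda$ of norm $o(1)$. The numbers $\phi'(f_i)-\phi(f_i)$ are integers and $o(1)$. So $\phi=\phi'$ and $\omega=0$.

(P2). Represent each element counted in (P2) as $\chi_\phi-\phi$ with $\|\phi\|_B\le D\eta$. The translates $\chi_\phi+\mathcal B_0$ lie in $\mathcal B(B',n^{-\gamma'})$, and they are pairwise disjoint by (P3). Now apply \eqref{bohr}.

(P1). Every point of $V$ is within $D\eta$ of $\Lambda$. So $\Lambda$ has $\gg\eta^{-D/2}$ points of norm at most $\eta^{1/2}$ with mutual distances greater than $2\eta$. The translates of $\mathcal B_0$ by the corresponding characters are disjoint subsets of $\mathcal B(B,n^{-\gamma'})$. By \eqref{bohr}, it follows that $\eta^{-D/2}\ll n^\alpha$.

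Let $(c,c')$ be counted in (P1). By Lemma \ref{frame}.1 there are real numbers $x_i=O(q)$ with $q(\phi(c)-\phi(c'))=\sum x_i\phi(f_i)$ for all $\phi\in V$. Then $\chi_\phi(qc-qc')\equiv\sum x_i\phi(f_i)\pmod 1$ for all $\phi\in\Lambda'$. Taking $\phi\in\Z^D$ shows that the $x_i$ are integers, and then it follows that $q(c-c')=\sum x_if_i$ in $G$.As $G$ is cyclic, each $c$ has $O(q^{D+1})$ partners $c'$. Since $q^{D+1}\le\eta^{-4D}\ll n^{8\alpha}$ and $|B|\ge n^{98\alpha}$, we are done.
\end{proof}

\begin{proof}[Proof of Theorem \ref{inverse}]
The dual of $\Lambda'$ consists of the functionals $\phi\mapsto\sum x_i\phi(f_i)$ with $x\in\Z^D$ and $\sum x_if_i=0$. By Lemma \ref{frame} and (F2), $\Lambda'$ has a basis $\mu_1,\ldots,\mu_D$ with $N(\mu_i)\ll1/W$. Put $\kappa=(\log n)^{-6}$. Then $\gg\kappa^D|\Gamma|$ points $\phi\in\Lambda'$ satisfy $2\kappa\le\phi(f_i)/\lambda_i\le3\kappa$ for all $i$.

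We can make $\chi_\phi$ faithful by adding to $\phi$ a sum $\sum z_i\mu_i$ with $z_i\in[0,n^{o(1)}]$. Indeed, identify the character group with $\Z/n\Z$. It is generated by the $\chi_{\mu_i}$, so for each prime $p\mid n$ there is a last index $i(p)$ with $p\nmid\chi_{\mu_{i(p)}}$. Choose $z_1,z_2,\ldots$ in turn. Then $z_i$ has to avoid one class modulo each $p$ with $i(p)=i$, and (F1) applies. We obtain at least $n^{-o(1)}|\Gamma|$ points $\phi\in\Lambda'$ such that
\[
\chi_\phi\text{ is faithful}\qquad\text{and}\qquad\kappa\le\phi(f_i)/\lambda_i\le4\kappa\quad\text{for all }i .
\]
They are distinct modulo $\Lambda$, because $N\gg1$ on $\Lambda\setminus\{0\}$.

Let $\phi$ be one of them and put $\chi=\chi_\phi$. We claim that $\omega=\chi-\phi$ is obstructed. We have $\{\chi(f_i)\}=\phi(f_i)\ge2/m$ for all $i$. Let $\psi$ be given by Lemma \ref{obstruction} with $a=f_1$, and define $\phi'\in\Lambda'$ by $\phi'(f_i)=\langle\psi(f_i)\rangle$. Then $N(\phi')\ll\kappa(\log n)^4$, and Lemma \ref{frame}.1 gives $\|\phi\|_B,\|\phi'\|_B\le\eta$. If $c\in B$ and $\{\omega(c)\}\ge\eta$, then $\{\chi(c)\}\le2\{\omega(c)\}$. Since $1/m\le\eta$, it follows that $\omega$ dominates $\psi-\phi'\in\Gamma$.

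Assume that $\psi-\phi'=q\omega$ with $q\in[-J,J]$. Then $\phi'-q\phi\in\Lambda$ and $N(\phi'-q\phi)\ll J\kappa=o(1)$. So $\phi'=q\phi$ and $\psi=q\chi$, which is excluded by Lemma \ref{obstruction} because $\{\chi(f_1)\}\le\eta$. This proves the claim.

Thus at least $n^{-o(1)}|\Gamma|$ elements of $\Gamma$ are obstructed. By Lemma \ref{verify}, this contradicts Proposition \ref{rigid}.
\end{proof}

\section{Proof of Proposition \ref{rigid}}\label{s5}

The following notation is used throughout this section. Let $M$ be an integer which is sufficiently large in terms of $\alpha,\beta,D$, and put
\[
\zeta=M^{-3/2},\qquad Z=n^\zeta,\qquad\delta\asymp Z^{-10},\qquad Q\asymp Z^{20/\beta},\qquad\delta_0=Q^{-6},
\]
where $1/\delta$ and $Q$ are powers of $2$. Since $M$ is large, we have
\begin{equation}\label{small}
\delta_0^{-4M}\le n^{\beta/4}.
\end{equation}
Implied constants may depend on $\alpha,\beta,D,M$, except that those in $O(M^{-1/2})$ are absolute. Random elements of $\Gamma$ are uniform and independent, and all tuples of elements of $\Gamma$ have length in $[1,3M+1]$. An event holds {\it with high probability} if its probability is $1-o(1)$. Multiplication by an integer $q\ne0$ has a kernel of order at most $|q|^D$ in $\Gamma$.

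The plan is as follows. A convexity argument shows that, after we fix some auxiliary elements of $\Gamma$, an element dominated by $\chi+\chi'$ splits into two parts controlled by $\chi$ and by $\chi'$. The first part depends additively on $\chi$. Evaluating it at a point of $B$ leads to Cauchy's functional equation, and this forces the dominated element to be a multiple of the dominating one.

We say that $\chi\in\Gamma$ {\it samples} a function $w\colon B\to\R$ with $0\le w\le1$ if
\[
\E_c\,w(c)1_I(\chi(c))=|I|\,\E_c\,w(c)+O(\eta^2)\qquad\text{for every arc }I\subset\T ,
\]
with a fixed, sufficiently large constant. A tuple $H=(h_1,\ldots,h_t)\in\Gamma^t$ is {\it regular} if, for all half-open arcs $I_1,\ldots,I_t$ with endpoints in $\delta_0\Z$, the density of $\{c\in B\mid h_i(c)\in I_i\text{ for all }i\}$ differs from $\prod|I_i|$ by at most $\eta$. By \eqref{small}, this density is then $(1+o(1))\prod|I_i|$.

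\begin{lemma}\label{sample}
A random $\chi$ samples a given function $w$ with probability at least $1-n^{-20\alpha}$. A random tuple is regular with probability at least $1-n^{-18\alpha}$.
\end{lemma}

\begin{proof}
For $q\in[1,\eta^{-2}]$, orthogonality and (P1) show that $\E_c\,w(c)e^{2\pi iq\chi(c)}$ has mean square at most $n^{-30\alpha}$. So with probability at least $1-n^{-22\alpha}$ all these averages have modulus at most $n^{-3\alpha}$, and (F3) applies. For the second assertion, expose $h_1,h_2,\ldots$ in turn, and let $h_i$ sample the indicator functions of the at most $n^\beta$ sets defined by $h_1,\ldots,h_{i-1}$ and arcs as above.
\end{proof}

For $B'\subset B$, let $\Theta(B')$ be the set of all $\theta\in\Gamma$ such that $\|\theta(c)\|\le6/Q$ for at least $\delta|B'|/10$ elements $c\in B'$.

\begin{lemma}\label{list}
If $B'$ has density at least $n^{-\beta/2}$, then $|\Theta(B')|\le n^{2\alpha}$.
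\end{lemma}

\begin{proof}
Put $k=\lfloor\beta/(30\zeta)\rfloor\ge3D$ and $U=n^{\alpha/k}\le Q^{1/2}$. Choose $\theta_1,\ldots,\theta_k$ independently and uniformly from $\Theta(B')$. By Jensen's inequality, the set of $c\in B'$ with $\|\theta_i(c)\|\le6/Q$ for all $i$ has expected density at least $(\delta/10)^k\gg n^{-\beta/3}$ in $B'$. So with probability $\gg n^{-\beta/3}$ it has density at least $n^{-\beta}$ in $B$.

On this set, each of the more than $n^\alpha$ sums $\sum q_i\theta_i$ with $q_i\in[0,U]$ is within $n^{-\zeta}$ of $0$. By (P2), there is then a nontrivial relation $\sum q_i\theta_i=0$ with $|q_i|\le U$. A given relation holds with probability at most $U^D/|\Theta(B')|$. Therefore $|\Theta(B')|\ll n^{\beta/3}U^{k+D}\le n^{5\alpha/3}$.
\end{proof}

\begin{lemma}\label{trivial}
Let $\Theta\subset\Gamma$ with $|\Theta|\le n^{5\alpha}$. All but $n^{-10\alpha}|\Gamma|$ elements $\omega\in\Gamma$ have the following property. If $\omega$ dominates $\psi$, and $q\psi-q'\omega\in\Theta$ for some coprime $q\in[1,Q]$ and $q'\in[-Q^2,Q^2]$, then $\psi=q'\omega$ and $|q'|\le J$.
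\end{lemma}

\begin{proof}
By Lemma \ref{sample}, we may suppose that $\omega$ samples the indicator function of $\{c\mid\|\theta(c)\|>n^{\beta/2}\eta\}$ for every $\theta\in\Theta$. We may also suppose that every $\omega_1\in\Gamma$ with $q\omega_1=\omega$ for some $q\in[1,Q]$ samples the constant function $1$.

Put $\theta=q\psi-q'\omega$. Whenever $\eta\le\{\omega(c)\}\le2\eta$, we have $\|\theta(c)\|\le2(QJ+Q^2)\eta<n^{\beta/2}\eta$. By (P3) and our first supposition, this forces $\theta=0$. As $q$ and $q'$ are coprime, there is an $\omega_1\in\Gamma$ with $\omega=q\omega_1$ and $\psi=q'\omega_1$.

If $q\ge2$, choose $c$ with $\eta\le\{\omega_1(c)\}-1/q\le2\eta$. Then $\eta\le\{\omega(c)\}\le2Q\eta$ and $\|\psi(c)\|\ge1/Q-2Q^2\eta$, which contradicts domination. So $q=1$. If $q'\ne0$, an element $c$ with $1/4\le|q'|\{\omega(c)\}\le1/2$ shows that $|q'|\le J$.
\end{proof}

We now introduce an averaged form of domination by a tuple $H=(h_1,\ldots,h_t)$. Let $r=(r_1,\ldots,r_t)$ run over all vectors of powers of $2$ with $\delta_0\le r_i\le1$. We put $B(H,r)=\{c\in B\mid\{h_i(c)\}<r_i\text{ for all }i\}$ and
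\[
|\psi|_H=\max_r\frac{\E_c\,\|\psi(c)\|\,1_{B(H,r)}(c)}{r_1\cdots r_t\,\max_ir_i},\qquad\mathcal D_R(H)=\{\psi\in\Gamma\mid|\psi|_H\le R\}.
\]
The function $|\cdot|_H$ is even and subadditive, and it does not depend on the order of the entries of $H$. If $H$ is regular and $B'=B(H,(\delta_0,\ldots,\delta_0))$, then $\mathcal D_{Z^7}(H)\subset\Theta(B')$ by Markov's inequality. Hence
\begin{equation}\label{fewD}
|\mathcal D_{Z^7}(H)|\le n^{2\alpha}\qquad\text{for regular }H .
\end{equation}

\begin{lemma}\label{rules}
For random $H,\chi,\chi'$, with high probability the following hold simultaneously for all $\psi\in\Gamma$.
\begin{enumerate}
\item If $|\psi|_H\le Z^7$, then $|\psi|_{H,\chi}\le|\psi|_H+1$.
\item If $|\psi|_{H,\chi'}\le Z^7$, then $|\psi|_H\le|\psi|_{H,\chi}+1$.
\item If $|\psi|_{H,\chi+\chi'}\le Z^7$, then $|\psi|_{H,\chi,\chi'}\le4|\psi|_{H,\chi+\chi'}+4$.
\end{enumerate}
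\end{lemma}

\begin{proof}
Expose $H$ and $\chi'$ first. By \eqref{fewD} and Lemma \ref{sample}, with high probability $\chi$ samples $\|\psi\|1_{B(H,r)}$ for all $r$ and all $\psi\in\mathcal D_{Z^7}(H)\cup\mathcal D_{Z^7}(H,\chi')$. For such $\psi$, the quotient belonging to $(r,r_{t+1})$ in the definition of $|\psi|_{H,\chi}$ is, up to $o(1)$, at most the quotient belonging to $r$ in the definition of $|\psi|_H$. The two agree up to $o(1)$ when $r_{t+1}=\delta_0$. So $|\psi|_{H,\chi}=|\psi|_H+o(1)$, which gives 1 and 2.

If $\{\chi(c)\}<s$ and $\{\chi'(c)\}<s'$ with $s\le s'\le 1$, then $\{(\chi+\chi')(c)\}<\min\{2s',1\}$. Therefore
\[
|\psi|_{H,\chi,\chi'}\le4\max\big\{|\psi|_{H,\chi+\chi',\chi},\ |\psi|_{H,\chi+\chi',\chi'}\big\}.
\]
Both tuples on the right are uniformly distributed, so 3 follows from 1.
\end{proof}

Given $H$, a {\it splitting of $\psi$ along $(\chi,\chi')$} is an equation in $\Gamma$ of the form
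\[
z\psi=\xi+\xi'\qquad\text{with}\quad z\in[1,Z],\quad|\xi|_{H,\chi}\le Z^3,\quad|\xi'|_{H,\chi'}\le Z^3 .
\]

\begin{lemma}\label{split}
There is a $t\in[M,3M-2]$ such that, for random $H\in\Gamma^t$ and $\chi,\chi'\in\Gamma$, with probability at least $1-3M^{-1/2}$ every $\psi$ with $|\psi|_{H,\chi+\chi'}\le Z/5$ has a splitting along $(\chi,\chi')$.
\end{lemma}

\begin{proof}
Let $F_R(t)$ be the mean of $\log|\mathcal D_R(H)|$ over $H\in\Gamma^t$. It is nondecreasing in $R$ and lies between $0$ and $\log n$. There are $\gg\log n$ powers of $10$ between $Z^2$ and $Z^3/10$. So one of them, say $R$, satisfies $F_{10R}(t)\le F_R(t)+O(1)$ for all $t\in[M,3M]$. Furthermore, $F_R(M)-2F_R(2M)+F_R(3M)\le2\log n$, and the left side is a sum of $M^2$ second differences. Hence some $t\in[M,3M-2]$ satisfies
\[
F_R(t+2)-2F_R(t+1)+F_R(t)\le2M^{-2}\log n=2M^{-1/2}\log Z .
\]
For this $t$, the random variable
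\[
Y=\log\frac{|\mathcal D_{10R}(H,\chi,\chi')|\,|\mathcal D_{10R}(H)|}{|\mathcal D_R(H,\chi)|\,|\mathcal D_R(H,\chi')|}\ge-2\log n
\]
has mean at most $2M^{-1/2}\log Z+O(1)$.

Put $\mathcal S=\mathcal D_R(H,\chi)+\mathcal D_R(H,\chi')$. By Lemma \ref{rules}, with high probability we have
\[
\mathcal S\subset\mathcal D_{3R}(H,\chi,\chi')\qquad\text{and}\qquad\mathcal D_{2R}(H,\chi)\cap\mathcal D_{2R}(H,\chi')\subset\mathcal D_{10R}(H).
\]
Then each element of the sumset $\mathcal S$ has at most $|\mathcal D_{10R}(H)|$ representations, and so
\[
Y\ge\log\big(|\mathcal D_{10R}(H,\chi,\chi')|/|\mathcal S|\big)\ge0 .
\]
By Markov's inequality, $|\mathcal D_{10R}(H,\chi,\chi')|<Z|\mathcal S|$ with probability at least $1-2M^{-1/2}-o(1)$.

Suppose that these events and Lemma \ref{rules}.3 hold, and let $|\psi|_{H,\chi+\chi'}\le Z/5$. Then $|\psi|_{H,\chi,\chi'}\le Z$. The sets $z\psi+\mathcal S$ with $z\in[0,Z]$ lie in $\mathcal D_{10R}(H,\chi,\chi')$, so two of them meet. Thus $z\psi\in\mathcal S-\mathcal S$ for some $z\in[1,Z]$, and this is a splitting.
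\end{proof}

\medskip
\centerline{\it From now on $t$ is as in Lemma \ref{split}, and $H=(h_1,\ldots,h_t)$.}
\medskip

\begin{lemma}\label{additive}
Let $H,\chi_1,\chi_2,\chi_3$ be random and $\chi_0=\chi_1+\chi_2+\chi_3$. With high probability the following holds. Whenever $\psi\in\Gamma$ has splittings $z_i\psi=\xi_i+\xi_i'$ along $(\chi_i,\chi_0-\chi_i)$ for $i\in[1,3]$, the element
\[
\theta=z_2z_3\xi_1+z_1z_3\xi_2+z_1z_2\xi_3-z_1z_2z_3\psi
\]
satisfies $|\theta|_H\le Z^6$.
\end{lemma}

\begin{proof}
We have $\theta=z_2z_3\xi_1+z_1z_3\xi_2-z_1z_2\xi_3'$. So parts 1 and 3 of Lemma \ref{rules} give $|\theta|_{H,\chi_1,\chi_2}\le7Z^5$. The same bound holds for the pairs $(\chi_1,\chi_3)$ and $(\chi_2,\chi_3)$. Lemma \ref{rules}.2, with $(H,\chi_i)$ in place of $H$, yields $|\theta|_{H,\chi_i}\le7Z^5+1$ for $i\in[1,2]$. One more application of it gives $|\theta|_H\le7Z^5+2$.
\end{proof}

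\begin{proof}[Proof of Proposition \ref{rigid}]
Assume that more than $|\Gamma|/Z$ elements are obstructed. By Lemma \ref{sample}, the set $\mathcal F$ of obstructed elements which sample the constant function $1$ has density $p\ge1/(2Z)$. Let $H,\chi_0,\chi_1,\chi_2$ be random.

\smallskip\noindent
{\bf Step 1.} {\it An obstruction for $(H,\chi_0)$.}

Put $K=\lfloor Z^{1/2}\rfloor$ and $\omega_u=\chi_0+\sum u_ih_i$ for $u\in[1,K]^t$. Let $X$ be the number of $u$ with $\omega_u\in\mathcal F$, so that $\E X=pK^t\to\infty$. If the entries of $u-u'\ne0$ have greatest common divisor $d$, then $(\omega_u,\omega_u-\omega_{u'})$ is uniform on $\Gamma\times d\Gamma$. Thus both $\omega_u$ and $\omega_{u'}$ lie in $\mathcal F$ with probability at most $p^2d^D$. Since $t\ge M$ is large in terms of $D$, we get
\[
\E X^2\le pK^t+p^2K^{2t}\Big(1+\sum_{d=2}^Kd^D\Big(\frac1d+\frac1K\Big)^t\Big)\le2(\E X)^2 .
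\]
Hence $\PP(X>0)\ge1/2$.

If $X>0$, we choose some $\omega=\omega_u\in\mathcal F$, and an element $\psi$ dominated by $\omega$ with $\psi\ne q\omega$ for all $q\in[-J,J]$. If $X=0$, we put $\psi=0$. These choices depend only on $(H,\chi_0)$. On $B((H,\chi_0),r)$ we have $\{\omega(c)\}\le(1+tK)\max_ir_i$, and the elements $c$ with $\{\omega(c)\}<\eta$ have density $O(\eta)$. So $|\psi|_{H,\chi_0}\le Z/5$ whenever $(H,\chi_0)$ is regular.

For each triple $(H,\chi_0,\chi)$ we fix a splitting $z\psi=\xi+\xi'$ along $(\chi,\chi_0-\chi)$, if there is one.

\smallskip\noindent
{\bf Step 2.} {\it Cauchy's equation.}

Let $c\in B$ be uniform and independent of the other variables, and put $x_i=\{\chi_i(c)\}$. Let $\PP'$ denote probability conditioned on the event
\[
\mathcal E\colon\qquad\{h_i(c)\}<\delta_0\ \text{ for all }i,\qquad\delta/2\le x_0<\delta,\qquad x_1,x_2<x_0 .
\]
Put $v=\delta_0^t\delta^3$. If $(H,\chi_0,\chi_1,\chi_2)$ is regular, then the elements $c$ satisfying $\mathcal E$ have density between $v/9$ and $2v$. Irregular tuples have probability $o(v)$. Therefore $v/10\le\PP(\mathcal E)\le3v$, and
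\begin{equation}\label{transfer}
\PP'(\mathcal A)\le20\,\PP(\mathcal A)+o(1)\qquad\text{for every event $\mathcal A$ not involving }c .
\end{equation}

Under $\PP'$, and given $(c,H,\chi_0)$, the elements $\chi_1,\chi_2$ are independent and uniform on $\mathcal U=\{\chi\in\Gamma\mid\{\chi(c)\}<x_0\}$. Let $j\in[0,2]$ be the integer with $0\le jx_0-x_1-x_2<x_0$, and put
\[
\chi_3=j\chi_0-\chi_1-\chi_2\in\mathcal U .
\]
For fixed $\chi_1$, the map $\chi_2\mapsto\chi_3$ is an involution of $\mathcal U$, and similarly with the indices $1,2$ interchanged. So, given $(c,H,\chi_0)$, the elements $\chi_1,\chi_2,\chi_3$ are pairwise independent and uniform on $\mathcal U$. Let $z_i\psi=\xi_i+\xi_i'$ be the splitting fixed for $(H,\chi_0,\chi_i)$, and define
\[
E_i=\frac{\langle\xi_i(c)\rangle}{z_i}-\frac{x_i}{x_0}\langle\psi(c)\rangle ,
\]
with $E_i=0$ if there is no splitting. We claim that
\begin{equation}\label{cauchy}
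\PP'\big(|E_1+E_2+E_3|>Q^{-3}\big)=O(M^{-1/2}).
\end{equation}

By Lemma \ref{split} and \eqref{transfer}, the splitting for $\chi_1$ exists outside an event of $\PP'$-probability $O(M^{-1/2})$. By Lemma \ref{rules}.1 and \eqref{transfer}, we may also suppose that $(H,\chi_0,\chi_1,\chi_2)$ is regular and that $\xi_1,\psi\in\mathcal D_{2Z^3}(H,\chi_0,\chi_1,\chi_2)$. Then $\|\xi_1(c)\|$ and $\|\psi(c)\|$ have mean $O(Z^3\delta)$ over the elements $c$ satisfying $\mathcal E$. So both are at most $Z^4\delta$ outside a further event of probability $o(1)$. The same holds for $\xi_2$ and $\xi_3$, since the law of $(c,H,\chi_0,\chi_i)$ does not depend on $i\in[1,3]$.

The case $j=0$ implies $x_1<\delta_0$ and has $\PP'$-probability $o(1)$. Fix a value $j\in[1,2]$, define $\chi_3=j\chi_0-\chi_1-\chi_2$ regardless of $c$, and put
\[
\theta=z_2z_3\xi_1+z_1z_3\xi_2+z_1z_2\xi_3-jz_1z_2z_3\psi
\]
when the three splittings exist. If $j=1$, then $(\chi_1,\chi_2,\chi_3)$ is uniform under $\PP$ and has sum $\chi_0$. If $j=2$, then the same is true of $(\chi_0-\chi_1,\chi_0-\chi_2,\chi_0-\chi_3)$, and interchanging $\xi_i$ with $\xi_i'$ turns the element of Lemma \ref{additive} into $-\theta$. In both cases, Lemma \ref{additive} and \eqref{transfer} allow us to suppose that $|\theta|_H\le Z^6$. Then $\|\theta(c)\|$ has mean $O(Z^6\delta^{-3}\delta_0)=o(Q^{-3})$ over the elements $c$ satisfying $\mathcal E$.

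Finally, $x_1+x_2+x_3=jx_0$. So, outside the exceptional events, the real number $z_1z_2z_3(E_1+E_2+E_3)$ is congruent to $\theta(c)$ modulo $1$ and has modulus at most $5Z^7\delta<1/2$. It therefore equals $\langle\theta(c)\rangle$, and \eqref{cauchy} follows.

Let $\tau(e)=\max\{-1,\min\{1,e\}\}$. If $e_1+e_2+e_3=0$, then $|\sum\tau(e_i)|\le\min_i|\tau(e_i)|$. Indeed, by symmetry we may suppose that $e_1,e_2\ge0$, and then
\[
\max\{\tau(e_1),\tau(e_2)\}\le\tau(e_1+e_2)\le\tau(e_1)+\tau(e_2).
\]
Put $y_i=\tau(Q^2E_i)$. Given $(c,H,\chi_0)$, these variables are pairwise independent and identically distributed, so that $\E'y_iy_l\ge0$ for all $i,l$. By \eqref{cauchy},
\[
3\,\E'y_1^2\le\E'(y_1+y_2+y_3)^2\le\E'y_1^2+O(M^{-1/2}).
\]
We conclude that
\begin{equation}\label{linear}
\PP'\big(|E_1|\ge Q^{-2}\big)=O(M^{-1/2}).
\end{equation}

\smallskip\noindent
{\bf Step 3.} {\it The contradiction.}

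Consider the sets
\begin{gather*}
B_1=\big\{c\in B\mid\{h_i(c)\}<\delta_0\text{ for all }i,\ \ \delta/4\le\{\chi_1(c)\}<\delta/2\big\},\\
C=\big\{c\in B_1\mid\delta/2\le\{\chi_0(c)\}<\delta\big\}.
\end{gather*}
Call $c\in C$ {\it good} if $|E_1|<Q^{-2}$; this does not depend on $\chi_2$. For $c\in C$, the event $\mathcal E$ holds for a proportion at least $\delta/2$ of all $\chi_2$, since $\chi_2(c)$ is uniform on a finite subgroup of $\T$. So \eqref{linear} shows that the elements of $C$ which are not good have expected density $O(M^{-1/2})\,\delta_0^t\delta^2$ in $B$. It follows that, with probability $1-O(M^{-1/2})$, the tuple $(H,\chi_0,\chi_1)$ is regular, the splitting for $\chi_1$ exists, and at least $\delta|B_1|/5$ elements are good. Suppose that this happens and that $X>0$.

For $c\in B_1$ put $\lambda(c)=\langle\xi_1(c)\rangle/(z_1x_1)$, so that $|\lambda(c)|\le2/\delta$. By Dirichlet's theorem there are coprime $q\in[1,Q]$ and $q'\in[-Q^2,Q^2]$ with $|q\lambda(c)-q'|\le1/Q$. Choosing such a pair by a fixed rule partitions $B_1$ into at most $3Q^3$ classes. This partition depends only on $(H,\chi_1,z_1,\xi_1)$.

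The classes with fewer than $\delta|B_1|/(30Q^3)$ elements contain at most $\delta|B_1|/10$ elements in all. So among the other classes there is one, say $B'$ with pair $(q,q')$, in which the good elements have density at least $\delta/10$. By \eqref{small}, $B'$ has density at least $n^{-\beta/2}$ in $B$. For good $c\in B'$ we have
\[
|\langle\psi(c)\rangle-\lambda(c)x_0|=|E_1|\,x_0/x_1\le4Q^{-2}\qquad\text{and}\qquad\|\omega(c)-x_0\|\le tK\delta_0 ,
\]
and hence $\|q\psi(c)-q'\omega(c)\|\le6/Q$. Thus $q\psi-q'\omega\in\Theta(B')$.

Let $\Theta$ be the union of the sets $\Theta(B')$, taken over all $z_1\in[1,Z]$, all $\xi_1\in\mathcal D_{Z^3}(H,\chi_1)$, and all classes $B'$ of density at least $n^{-\beta/2}$ in the corresponding partition. Then $\Theta$ depends only on $(H,\chi_1)$. If this tuple is regular, Lemma \ref{list} and \eqref{fewD} give $|\Theta|\le3ZQ^3n^{4\alpha}\le n^{5\alpha}$.

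Given $(H,\chi_1)$, each $\omega_u$ is uniform on $\Gamma$, and $K^t\le n^\alpha$. So with high probability every $\omega_u$ has the property of Lemma \ref{trivial} with respect to $\Theta$. All our conditions hold together with probability at least $1/2-O(M^{-1/2})>0$. But then $\psi=q'\omega$ with $|q'|\le J$, contrary to the choice of $\psi$.
\end{proof}

\section{A Conjecture and Open Problems}\label{s6}

Theorem \ref{upper} determines the exponent of $\mathsf t(n)$, but not its exact value. The proof loses subpolynomial factors, both in the choice of scales and in the divisor bound used for Lemma \ref{frame}. We expect that Theorem \ref{lower} is closer to the truth.

\begin{conj}
There is a constant $C$ such that $\mathsf t(n)\le n(\log n)^C$ for all large $n$.
\end{conj}

The integers in Theorem \ref{lower} have very many prime factors, and the construction says nothing about integers with few of them.

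\smallskip\noindent
{\bf Open Problem.} {\sl Determine $\limsup_{n\to\infty}\log(\mathsf t(n)/n)/\log\log n$. Is $\mathsf t(n)/n$ bounded in terms of the number of distinct prime divisors of $n$?}

\end{document}
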